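# S-duality of Gaiotto–Witten interfaces and exact identities of supersymmetric indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the half-index of every good linear configuration of D3-, NS5- and D5-branes is invariant under S-duality. The identity is exact in $q$ and holds for all ranks and any numbers of fivebranes, with 3d gauge nodes and Nahm poles allowed in both duality frames. It contains the boundary and interface identities that Okazaki conjectured and tested to finite order. We also prove that the index of $T[U(N)]$ is the kernel of a unitary operator which preserves the 4d vacuum.

## 1 Introduction and conclusions

Mirror symmetry exchanges the Higgs and Coulomb branches of two 3d $\mathcal N=4$ gauge theories [2]. For unitary quivers it comes from Type IIB S-duality, which swaps NS5- and D5-branes [3]. When some D3-branes are semi-infinite, the same operation predicts dualities of boundary conditions and interfaces in 4d $\mathcal N=4$ Super Yang-Mills (SYM) theory [4].

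Gaiotto and Okazaki [5] turned the predictions for a single fivebrane into identities of half-indices. Okazaki [1] conjectured such identities for several families with more fivebranes, where the 4d fields couple to 3d gauge theories. He checked them at small rank to finite order in $q$.

The purely 3d identities are now well understood. The dualization algorithm derives mirror symmetry of linear [10, 11] and circular [12] quivers from Seiberg-like dualities, using delta-function identities for duality walls. Botta and Dinkins [13] proved mirror symmetry of vertex functions of bow varieties.

Less is known once 4d fields are present. The Neumann/regular Nahm pole identity follows from Macdonald's norm formula [6]. Non-Abelian interfaces with one fivebrane and line operators were compared by series expansion in [7]. The action of the $T[SU(N)]$ wall on half-indices was proposed in [8], and its kernel is described as formally unitary in [9]. We know of no proof of the general half-index identities of [1].

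In this paper we prove the S-duality identity (2.9) for **all** good linear brane configurations, with any numbers of semi-infinite D3-branes on the two sides. The families of [1] are special cases. The key new step is an interpolation in magnetic flux. When an NS5-brane acts on the 4d vacuum, changing the rank by one amounts to continuing its background flux to a non-integer value. Linear and circular 3d quivers are also covered. There the identities are not new, and our contribution is a proof in which every sum and integral converges absolutely.

Several ideas are borrowed. Fivebranes were treated as operators in [15], and Nahm poles and the Hanany–Witten move were treated by Higgsing in [5, 11]. The Seiberg-like duality of section 3 was studied through vortex sums in [14]. Section 4 adapts the Baxter operator argument of [16] for the hyperbolic Ruijsenaars system. The results we quote without proof are the hypergeometric identity (3.5) and Macdonald's formulas (5.2). We do not treat bad quivers, line operators or orientifolds.

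Section 2 defines the indices and states the main identity. Sections 3 and 4 establish the Seiberg-like duality and the mirror symmetry of $T[U(N)]$ with background fluxes. Section 5 treats the vacuum, unitarity and Nahm poles. Section 6 completes the proof and lists examples. The appendices contain the contour arguments.

## 2 Indices

In terms of the fugacities $q,t$ of [1], set
$$a=q^{1/2}t^{2},\qquad b=q^{1/2}t^{-2},\qquad ab=q .$$
We take $0<a,b<1$ and put all other fugacities on the unit circle $\mathbb T$. Identities in this range imply equality of the $q$-expansions to all orders. We write $(x)_k=(x;q)_k$, and $x^\pm$ inside a factor means the product over both signs.

### 2.1 Indices of 3d $\mathcal N=4$ gauge theory

A fugacity and a flux form an element $X=(s,m)$ of the group $\Gamma=\mathbb T\times\mathbb Z$, written multiplicatively. A lower-case fugacity $x$ stands for $(x,0)$, and $cX=(cs,m)$. Put $\varphi(x)=(a^{1/2}bx)_\infty/(a^{1/2}x)_\infty$. A hypermultiplet and a pair of opposite roots contribute
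$$h_a(X)=b^{|m|/2}\varphi(q^{|m|/2}s^{\pm}),\qquad
v_a(X)=b^{-|m|}\,(1-q^{|m|/2}s^{\pm})\frac{(aq^{|m|/2}s^{\pm})_\infty}{(bq^{|m|/2}s^{\pm})_\infty}. \tag{2.1}$$
For $X\in\Gamma^N$, $Y\in\Gamma^M$ and $Z=(z,n)\in\Gamma$ define
$$\int d\mu^a_N=\frac1{N!}\frac{(a)_\infty^N}{(b)_\infty^N}\sum_{m\in\mathbb Z^N}\oint\prod_i\frac{ds_i}{2\pi is_i}\prod_{i<j}v_a(X_i/X_j),$$
$$K_a(Y,X)=\prod_{i,j}h_a(Y_i/X_j),\qquad \chi(X,Z)=\prod_i s_i^{\,n}z^{m_i}. \tag{2.2}$$
The measure is positive and $K_a>0$. A label $b$ means that $a$ and $b$ are exchanged, which gives the twisted multiplets. We often omit the label $a$.

An NS5-brane and a flavor D5-brane act on continuous symmetric functions on $\Gamma^N$ by
$$B_{M,N}(Z)f(Y)=\int d\mu_N(X)\,K(Y,X)\frac{\chi(Y,Z)}{\chi(X,Z)}f(X),\qquad D_0(Z)f(X)=K(X,Z)f(X). \tag{2.3}$$
We write $Q=Q_N=B_{N,N}$ and $Cf(X)=f(X^{-1})$. The transpose of $B_{M,N}(Z)$ is $B_{N,M}(Z^{-1})$. Conjugation by $C$ inverts $Z$ in both operators.

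### 2.2 Half-indices of 4d $\mathcal N=4$ SYM theory

A half-space with gauge group $U(N)$ defines the vacuum
$$\Omega_N(X)=\delta_{m,0}\prod_{i,j=1}^N\frac{(qs_i/s_j)_\infty}{(as_i/s_j)_\infty}. \tag{2.4}$$
This is the Dirichlet half-index. The measures $\Omega_Nd\mu_N$ and $\Omega_N^2d\mu_N$ give the Neumann half-index and the 4d full-index.

D5-branes with Nahm poles of ranks $k_1\le k_2\le\cdots$ and fugacities $x_\beta$ break $U(N+\sum k_\beta)$ to $U(N)$. They replace (2.4) by
$$\Omega_{N,k}=\Omega_N\prod_\beta\Bigg[\prod_{j=1}^{k_\beta}\varphi(a^{j-\frac12})\prod_{i=1}^N\varphi\big(a^{\frac{k_\beta}2}(s_i/x_\beta)^\pm\big)\prod_{\alpha<\beta}\prod_{j=1}^{k_\alpha}\varphi\big(a^{\frac{k_\beta-k_\alpha-1}2+j}(x_\alpha/x_\beta)^\pm\big)\Bigg]. \tag{2.5}$$
The first product is the regular Nahm pole half-index, and the second counts the charged fields from the broken gauge group [1, 5]. The third has one factor for each irreducible $\mathfrak{su}(2)$ component of $\mathbf k_\alpha\otimes\mathbf k_\beta$.

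### 2.3 Brane configurations

Take $p$ NS5-branes and $l$ D5-branes on a line, with $N_L$ semi-infinite D3-branes on the left. An ordering of the fivebranes is a lattice path from $(0,0)$ to $(p,l)$. The point $(i,j)$ is the interval with $i$ NS5-branes and $j$ D5-branes to its left. By the Hanany–Witten rule, the number of D3-branes there is
$$r(i,j)=N_L+\nu_1+\dots+\nu_i+\delta_1+\dots+\delta_j-ij, \tag{2.6}$$
where the integers $\nu_i,\delta_j$ are linking numbers. The *jump* of a fivebrane is the rank on its right minus the rank on its left. It equals $\nu_i-j$ for an NS5-brane and $\delta_j-i$ for a D5-brane.

We call $(N_L;\nu;\delta)$ *good* if
$$\nu_1\le\dots\le\nu_p,\qquad \delta_1\le\dots\le\delta_l,\qquad r(i,j)\ge0\ \text{ for all } i,j. \tag{2.7}$$
S-duality exchanges $\nu$ and $\delta$, so it preserves this condition.

The gauge theory is read from the path $\mathcal P$ on which the $j$-th D5-brane comes after $\delta_j$ NS5-branes. If $\delta_j<0$, it sits at the far left with a Nahm pole of rank $-\delta_j$. If $\delta_j>p$, it sits at the far right with a Nahm pole of rank $\delta_j-p$. Call these lists of ranks $k^L$ and $k^R$.

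The gauge nodes have ranks $r_i=\min_jr(i,j)$ and $f_i=\#\{j:\delta_j=i\}$ flavors. Nodes $0$ and $p$ are four-dimensional. One has
$$\nu_{i+1}-\nu_i=r_{i-1}+r_{i+1}+f_i-2r_i .$$
Hence (2.7) includes every linear quiver whose 3d nodes are good in the sense of [4], with arbitrary flavors and Nahm poles at the ends. Its half-index is
$$\mathbb{II}^a_{\nu,\delta}(z,x)=\int\prod_{i=0}^pd\mu_{r_i}(X^i)\;\Omega_{r_0,k^L}(X^0)\,\Omega_{r_p,k^R}(X^p)\prod_{i=1}^pK(X^{i-1},X^i)\frac{\chi(X^{i-1},z_i)}{\chi(X^i,z_i)}\prod_{0\le\delta_j\le p}K(X^{\delta_j},x_j). \tag{2.8}$$

**Main identity.** *For every good configuration, (2.8) converges absolutely and*
$$\boxed{\ \mathbb{II}^a_{\nu,\delta}(z,x)=\mathbb{II}^b_{\delta,\nu}(x,z)\ } \tag{2.9}$$

Reversing all fluxes shows that (2.8) is unchanged when all the $z_i$ are inverted.

### 2.4 Convergence

Let $|m|=\sum_i|m_i|$ and $\|m\|=\sum_{i<j}|m_i-m_j|$. We say that $f$ has *rate* $\tau\in\mathbb Z$ if, for every $\epsilon>0$,
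$$|f(X)|\le C_\epsilon\, b^{(\|m\|+(\tau-\epsilon)|m|)/2}. \tag{2.10}$$
In the twisted frame $a$ replaces $b$. The density of $\mu_N$ is $O(b^{-\|m\|})$, so $\int fg\,d\mu_N$ converges if the two rates add up to at least 1. The vacuum has every rate, and $D_0$ raises the rate by one.

For an NS5-brane with jump $d=N-M$ the rule is
$$f\text{ has rate }\tau\ge d\quad\Longrightarrow\quad B_{M,N}f\text{ converges absolutely and has rate }\min(\tau,d+1). \tag{2.11}$$
To see this, take $\theta\in\mathbb Z+\frac12$. Let $u$ and $u'$ count the fluxes of $Y$ and $X$ above $\theta$ if $\theta>0$, and below $\theta$ if $\theta<0$. Put $e=u'-u$. After division by $b^{\|m_Y\|/2}$, the integrand is bounded by a constant times $b^{1/2}$ to the power
$$\sum_\theta\big[e(e-d)+(\tau-\epsilon)u'\big]=\sum_\theta\big[e^2+du+(\tau-d-\epsilon)u'\big].$$
Use $e^2\ge2\epsilon e$ if $\tau=d$, and $e^2\ge-(1-2\epsilon)e$ if $\tau>d$. Each bracket is then at least $\epsilon u'+(\min(\tau,d+1)-2\epsilon)u$. Since $\sum_\theta u=|m_Y|$ and $\sum_\theta u'=|m_X|$, (2.11) follows.

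Now apply the fivebranes of a path from right to left, with each D5-brane raising the rate by one. Start at $(i_1,j_1)$ with rate $\tau+\nu_{i_1}-j_1$, where $\tau\in\{0,1\}$. Because $\nu$ is increasing, (2.11) applies at every step, and
$$\text{the function reached at }(i,j)\text{ with }i<i_1\text{ has rate }\tau+\nu_{i+1}-j. \tag{2.12}$$

These are bounds on absolute values, so they justify the changes of integration order below. They hold locally uniformly for complex $b$ near $(0,1)$, so the integrals are analytic in $b$.

## 3 Seiberg-like duality

The index of $U(N)$ gauge theory with $N_f$ flavors and arbitrary background fluxes is
$$J_{N,N_f}(Y;Z)=\int d\mu_N(X)\,K(Y,X)\,\chi(X,Z),\qquad Y\in\Gamma^{N_f}.$$
We need the two identities
$$J_{N,2N}(Y;Z)=\chi(Y,Z)\,J_{N,2N}(Y;Z^{-1}), \tag{3.1}$$
$$J_{N,2N-1}(Y;Z)=\chi(Y,Z)\,h_b(Z)\,J_{N-1,2N-1}(Y;Z^{-1}). \tag{3.2}$$

By complex conjugation and continuity we may assume that $n\ge0$ and that $Y$ is generic. For $Y_\alpha=(y_\alpha,m_\alpha)$ put $\xi_\alpha=y_\alpha q^{m_\alpha/2}$ and $\xi'_\alpha=y_\alpha q^{-m_\alpha/2}$, and let $\zeta=zq^{n/2}$. Appendix A shows that, for $N_f\ge 2N-1$,
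$$J_{N,N_f}(Y;Z)=a^{Nn/2}\sum_{|I|=N}\chi(Y_I,Z)\,V_I(\xi;\zeta)\,V_I(\xi';\bar\zeta)\prod_{i\in I,\,\alpha\notin I}h_a(a^{1/2}Y_i/Y_\alpha). \tag{3.3}$$
Here $I$ runs over subsets of the flavors, and the vortex sum is
$$V_I(\xi;\zeta)=\sum_{\gamma\in\mathbb Z_{\ge0}^I}\big(b^{\frac{N_f}2-|I|}\zeta\big)^{|\gamma|}\prod_{i,j\in I}\frac{(bq^{-\gamma_j}\xi_i/\xi_j)_{\gamma_i}}{(q^{-\gamma_j}\xi_i/\xi_j)_{\gamma_i}}\prod_{i\in I,\,\alpha\notin I}\frac{(a\xi_i/\xi_\alpha)_{\gamma_i}}{(q\xi_i/\xi_\alpha)_{\gamma_i}}. \tag{3.4}$$

For $N_f=2N$ one has, order by order in $\zeta$,
$$V_I(\xi;\zeta)=V_{I^c}(\xi^{-1};\zeta). \tag{3.5}$$
This is the trigonometric identity of [17, §1.1], with their $t=1/b$, $u_i=q\xi_i$ and $v_\alpha=\xi_\alpha$. It appeared earlier in [18].

Take $2N\notin I$, send $\xi_{2N}\to\infty$ in (3.5), and replace $\zeta$ by $b^{-1/2}\zeta$. On the right the sum over $\gamma_{2N}$ decouples and is given by the $q$-binomial theorem. For $N_f=2N-1$ this yields
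$$V_I(\xi;\zeta)=\frac{(ab^{1/2}\zeta)_\infty}{(b^{1/2}\zeta)_\infty}\,V_{I^c}(\xi^{-1};\zeta). \tag{3.6}$$

Finally, use $J(Y;Z^{-1})=J(Y^{-1};Z)$ and expand both sides of (3.1) and (3.2) by (3.3). The term $I$ on the left equals the term $I^c$ on the right. In (3.2), the prefactors from (3.6) combine with the leftover $a^{n/2}$ to give $h_b(Z)$.

## 4 Mirror symmetry of $T[U(N)]$

For $W_i=(w_i,n_i)$, the index of $T[U(N)]$ is
$$\psi^a_N(\,\cdot\,;W)=B_{N,N-1}(W_N)\cdots B_{1,0}(W_1)\,1 .$$
Applying (3.1) at the $k$-th node exchanges $W_k$ and $W_{k+1}$, so $\psi_N$ is symmetric in $W$.

It also obeys the joint bound
$$|\psi_N(X;W)|\le C_\epsilon\, b^{(\|m\|-\epsilon|m|)/2}\,a^{(\|n\|-\epsilon|n|)/2}. \tag{4.1}$$
Indeed, order $n_1\ge\dots\ge n_N$ and move the contours of the $k$-th node to radius $a^{(1-\epsilon)(N-k)/2}$. No pole is crossed. The factors $\chi$ now have total modulus $a^{(1-\epsilon)\|n\|/2}$, and the estimate (2.11) applies to the rest.

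Applying (3.2) to the intermediate integral gives
$$Q_N(Z)B_{N,N-1}(W_N)=h_b(W_N/Z)\,B_{N,N-1}(W_N)\,Q_{N-1}(Z).$$
By iteration,
$$Q^a(Z)\,\psi^a_N(\,\cdot\,;W)=K_b(W,Z)\,\psi^a_N(\,\cdot\,;W). \tag{4.2}$$

We now prove by induction that
$$\psi^a_N(X;W)=\psi^b_N(W;X). \tag{4.3}$$
For $N=1$ both sides equal $\chi(X,W)$. In general, split $X=(X',X_N)$ and $W=(W',W_N)$. By definition,
$$\psi^a_N(X;W)=\chi(X_N,W_N)\,\big[Q^a(W_N)D^a_0(X_N)\psi^a_{N-1}(\,\cdot\,;W')\big](X').$$
The induction hypothesis and the twisted form of (4.2) replace $D_0^a(X_N)$ by $Q^b(X_N)$ acting on $W'$:
$$\psi^a_N(X;W)=\chi(X_N,W_N)\,\big[Q^a(W_N)\otimes Q^b(X_N)\big]\psi_{N-1}(X';W').$$
This double integral converges absolutely by (4.1). It is symmetric under $(a,X)\leftrightarrow(b,W)$, which proves (4.3).

Define the duality walls
$$S^af(W)=\int d\mu^a_N(X)\,\psi^a_N(X;W)f(X),\qquad S^bg(X)=\int d\mu^b_N(W)\,\psi^a_N(X;W)g(W).$$
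They map rate 1 to rate 0. On functions of rate 1, (4.2) and (4.3) give
$$S^aD^a_0(Z)=Q^b(Z)S^a,\qquad S^aQ^a(Z)=D^b_0(Z^{-1})S^a, \tag{4.4}$$
and the same relations with $a\leftrightarrow b$.

## 5 Dualities of boundary conditions

### 5.1 4d $U(N)|$3d $U(N-1)\times\cdots\times U(1)$

We show that the duality wall preserves the vacuum:
$$S^a\,\Omega^a_N=\Omega^b_N. \tag{5.1}$$
At zero flux, this is the duality between the $T[U(N)]$ tail and the Dirichlet boundary condition conjectured in [1, §6.2].

Let $P_\lambda$ be the Macdonald polynomials with parameters $(q,b)$. Their Cauchy and norm formulas [19, VI.4 and VI.9] read
$$\prod_{i,j}\frac{(bu_is_j)_\infty}{(u_is_j)_\infty}=\sum_\lambda\beta_\lambda P_\lambda(u)P_\lambda(s),\qquad
\beta_\kappa\int d\mu_L\,\Omega_L\,P_\lambda(s^{-1})P_\kappa(s)=\delta_{\lambda\kappa}\,\mathfrak n_L(\lambda), \tag{5.2}$$
where $\beta_\lambda>0$ and
$$\mathfrak n_L(\lambda)=\prod_{i=1}^L\frac{(q^{\lambda_i+1}b^{L-i})_\infty}{(q^{\lambda_i}b^{L-i+1})_\infty}.$$

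For $Y_j=(y_j,m_j)$ put $u_j=a^{1/2}q^{|m_j|/2}y_j$. On the support of $\Omega_L$, the kernel $K(Y,s)$ is $b^{L|m|/2}$ times two Cauchy kernels. Hence, for $Z=(z,n)$ with $n\ge0$,
$$B_{N,L}(Z)\Omega_L(Y)=\chi(Y,Z)\,b^{L|m|/2}\sum_\lambda\beta_\lambda\,\mathfrak n_L(\lambda+n^L)\,P_\lambda(u)P_{\lambda+n^L}(\bar u). \tag{5.3}$$
Here $\lambda+n^L$ adds $n$ to each of the $L$ parts. Negative $n$ follows by complex conjugation. For $L=N+1$ and $n\neq0$ the result vanishes, because a partition with $N+1$ parts gives zero in $N$ variables.

Now introduce the interpolating function
$$G_c(Y)=z^{\sum_j m_j}\,(b^{N/2}c)^{|m|}\sum_\lambda\beta_\lambda|P_\lambda(u)|^2\prod_{i=1}^N\frac{(c^2q^{\lambda_i+1}b^{N-i})_\infty}{(c^2q^{\lambda_i}b^{N-i+1})_\infty}.$$
The cases $L=N$ and $L=N+1$ of (5.3) become
$$Q_N(z,n)\,\Omega_N=a^{Nn/2}\,G_{q^{n/2}},\qquad B_{N,N+1}(z)\,\Omega_{N+1}=\frac{(q)_\infty}{(b)_\infty}\,G_{b^{1/2}}. \tag{5.4}$$

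The function $G_c$ is holomorphic in $|c|<1$. The Cauchy formula bounds it by a constant times $b^{N|m|/2}$, uniformly in $c$. Since $\|m\|\le(N-1)|m|$, it has rate 1. Thus $S^aG_c$ is also holomorphic in $c$.

Assume (5.1) at rank $N$; the case $N=0$ is trivial. Then (4.4) and the first equation of (5.4) give
$$S^aG_c(W)=\Omega^b_N(W)\prod_{i=1}^N\frac{(ab^{1/2}c\,(w_iz)^\pm)_\infty}{(b^{1/2}c\,(w_iz)^\pm)_\infty} \tag{5.5}$$
at $c=q^{n/2}$ for every $n\ge1$. These points accumulate at $0$, so (5.5) holds in the whole disc.

By the recursive definition of $\psi_{N+1}$,
$$S^a\Omega_{N+1}(W,W_{N+1})=S^a\big[B_{N,N+1}(W_{N+1}^{-1})\Omega_{N+1}\big](W).$$
This vanishes unless $n_{N+1}=0$. In that case we use (5.4) and (5.5) at $c=b^{1/2}$ and $z=w_{N+1}^{-1}$, and obtain
$$\frac{(q)_\infty}{(b)_\infty}\,\Omega^b_N(W)\prod_{i=1}^N\frac{(q(w_i/w_{N+1})^\pm)_\infty}{(b(w_i/w_{N+1})^\pm)_\infty}=\Omega^b_{N+1}(W,W_{N+1}).$$
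This proves (5.1) for all $N$.

### 5.2 Unitarity of the duality wall

We next show that $S^a$ extends to a unitary map between the spaces of symmetric functions in $L^2(\mu^a_N)$ and $L^2(\mu^b_N)$, and that
$$S^bS^a=C,\qquad S^aS^b=C. \tag{5.6}$$

Let $\mathcal V^a$ be the span of all products of operators $D_0(Y)$ and $Q(Z)$ applied to $\Omega_N$, with $Y,Z\in\Gamma$. Its elements have rate 1. By (4.4) and (5.1), $S^a$ maps $\mathcal V^a$ onto $\mathcal V^b$, and (5.6) holds on these spaces. Since $\overline{\psi(X;W)}=\psi(X^{-1};W)$, the adjoint of $S^a$ is $CS^b$. So $S^a$ is isometric on $\mathcal V^a$.

It remains to prove density. The functions $K(\,\cdot\,,Y)$ are positive and vanish at infinity. They also separate the points of $\Gamma^N/S_N$. Indeed, for $Y=(y,n)$ with $n$ large, the Fourier coefficients of $\log K$ in $y$ determine all power sums of the numbers $s_i^{-1}q^{-m_i/2}$. By the Stone–Weierstrass theorem, these functions generate a dense subalgebra of $C_0(\Gamma^N/S_N)$.

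Suppose $F$ is orthogonal to $\mathcal V^a$ and is a sum of an $L^2$ function and a function of rate 0. Then the finite measure $F\cdot(Q(1)\Omega_N)\,d\mu_N$ annihilates this subalgebra. Since $Q(1)\Omega_N>0$ everywhere, $F=0$. This proves density. It also shows that the unitary extension agrees with the integral on all functions of rate 1.

We write $f\leftrightarrow g$ when $f$ and $g$ have rate 1 and $f=S^bg$. By (5.6), this is equivalent to $S^af=Cg$.

### 5.3 Nahm poles and the Hanany–Witten move

A D5-brane with positive jump acts by a residue. In this subsection $a$ is fixed, $b$ is sufficiently small, and the D5 fugacities are distinct. The operators act on the *admissible* functions of Appendix B. This class contains $\Omega_N$ and $\psi_N$, and it is preserved by the fivebrane operators whenever (2.11) applies.

Let
$$x^{(k)}=(xa^{\frac{k-1}2},xa^{\frac{k-3}2},\dots,xa^{-\frac{k-1}2}),\qquad [k]=a^{\frac{k-1}2}+\dots+a^{-\frac{k-1}2},\qquad \eta=\frac{a^{1/2}-qa^{-1/2}}{1-q}.$$
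Then $\varphi(x)=\mathrm{PE}[\eta x]$, where the plethystic exponential turns a monomial $y$ into $(1-y)^{-1}$. We write $\mathrm{PE}'$ when the monomial 1 is omitted. For $k\ge1$ define
$$D_k(x)f(Y)=\frac{c_k}{K(Y,x^{(k-1)})}\lim_{s\to x^{(k)}}\prod_{j=1}^{k-1}\Big(1-\frac{as_{j+1}}{s_j}\Big)f(Y,s),\qquad c_k=\mathrm{PE}'\big[-\eta[k][k-1]\big], \tag{5.7}$$
where $s_1,\dots,s_k$ carry zero flux. Like $D_0$, this operator raises the rate by one. It has three further properties.

First, it produces the Nahm pole half-index:
$$D_{k_1}(x_1)D_{k_2}(x_2)\cdots\Omega_{N+\sum k_\beta}=\Omega_{N,k}. \tag{5.8}$$
To check this, write $\Omega=\mathrm{PE}[a^{1/2}\eta\,\sigma\bar\sigma]$ with $\sigma=\sum s_i$ and $\bar\sigma=\sum s_i^{-1}$. Use $a^{1/2}[k]-[k-1]=a^{k/2}$. One finds
$$D_k(x)\Omega_{N+k}=\Omega_N\,\mathrm{PE}\big[\eta\,a^{k/2}\,(\sigma/x+x\bar\sigma+[k])\big],$$
and iteration gives (2.5).

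Second, it satisfies the Hanany–Witten move. For $k\ge0$ and admissible $f$ of rate $N-M-1$,
$$D_{k+1}(x)\,B_{M+k+1,N+k}(Z)f=\chi(x,Z)\,B_{M,N}(Z)\,D_k(x)f. \tag{5.9}$$
This is proved in Appendix B.2.

Third, it is dual to an NS5-brane with the same jump. For $g$ of rate $k+1$,
$$D^a_k(x)\,S^bg=S^b\,B^b_{N,N+k}(x^{-1})\,g. \tag{5.10}$$
To prove this, split $W=(W',W'')$ into $N$ and $k$ entries. Applying (5.9) $k$ times gives
$$D_k(x)\psi_{N+k}(\,\cdot\,;W)=\chi(W'',x)\,Q(W_{N+k})\cdots Q(W_{N+1})\,D_0(x)\,\psi_N(\,\cdot\,;W').$$
As in section 4, replace $D_0(x)$ by $Q^b(x)$ acting on $W'$. The remaining operators act under that integral by (4.2), so
$$D_k(x)\psi_{N+k}(X;W)=\int d\mu^b_N(V)\,K_b(W,V)\frac{\chi(W,x)}{\chi(V,x)}\,\psi_N(X;V).$$
Integration against $g\,d\mu^b_{N+k}$ gives (5.10). Appendix B.3 shows that $D_k$ commutes with this last integral.

## 6 Dualities of interfaces

### 6.1 Half of a configuration

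Suppose first that all $\nu_i,\delta_j\ge0$. Assign the operator $B(z_i)$ to the $i$-th NS5-brane of a path, and $D_k(x_j)$ to the $j$-th D5-brane when its jump is $k\geq0$. Let $\Psi^a_{\nu,\delta}(z,x)$ be the product along $\mathcal P$ applied to $\Omega_{r(p,l)}$. By (5.8), this is (2.8) without the left vacuum and the $X^0$ integral, so it is defined for all $a,b$. We prove
$$\Psi^a_{\nu,\delta}(z,x)\ \leftrightarrow\ \Psi^b_{\delta,\nu}(x^{-1},z). \tag{6.1}$$

Whenever section 5.3 is used, the conclusion is an identity between convergent integrals over unit tori. It therefore extends from small $b$ and distinct $x_j$ to all values, by analyticity and continuity.

*One type of fivebrane.* For $p=0$, (6.1) follows from (5.1) and (5.10), with the rates supplied by (2.12). For $l=0$, exchange $a$ and $b$ in that result and apply (5.6).

*Cutting the path.* Let $\mathcal P'$ be the path on which the $i$-th NS5-brane comes after $\min(\nu_i,l)$ D5-branes. It describes the dual gauge theory. The local minima of $r$ are the points with
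$$\nu_i\le j\le\nu_{i+1},\qquad \delta_j\le i\le\delta_{j+1}, \tag{6.2}$$
where inequalities with undefined terms are dropped. They include $(0,0)$ and lie on both paths. Any other common point has $i=p<\delta_j$ or $j=l<\nu_i$. Beyond such a point the paths run together along the boundary, with positive jumps.

Cut both paths at the local minima. Each piece between two minima is either a common step of jump zero, or a pair of paths enclosing a region of cells. A region is *positive* if $\mathcal P$ meets the NS5-branes first, and *negative* otherwise. After the last minimum there is at most one region, followed by common boundary steps. That region is positive, because at its endpoint either $\mathcal P$ arrives by a D5-brane with $\delta_j>p$, or $\mathcal P'$ arrives by an NS5-brane with $\nu_i>l$.

Every cell $(i,j)$ of a positive region has $i\le\delta_j$ and $j\le\nu_i$. All jumps along its edges are therefore non-negative, and (5.9) moves a path across the cell. The rate required for each move follows from (2.12). So in a positive region the products along $\mathcal P$ and $\mathcal P'$ agree.

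*The last piece.* Acting on the vacuum, replace $\mathcal P$ by $\mathcal P'$. The only NS5-branes with non-zero jump now stand next to the vacuum, and the case $l=0$ dualizes them. The remaining operators are $Q$ and $D_k$. By (4.4) and (5.10), $S^b$ moves to the left through them and turns them into $D_0^b(z_i)$ and $B^b(x_j^{-1})$. This proves (6.1) for the last piece.

*Positive pieces.* Let $\mathcal W^a(z,x)$ be the product along $\mathcal P$ between two consecutive minima. Let $\mathcal W^b(x^{-1},z)$ be the twisted product along $\mathcal P'$. By (2.12) and (6.2), such products preserve rate 0 and rate 1. We claim
$$\mathcal W^a(z,x)\,S^bg=S^b\,\mathcal W^b(x^{-1},z)\,g\qquad\text{for $g$ of rate 1.} \tag{6.3}$$
For a common step this is (4.4). For a positive region, first take $g$ supported on finitely many fluxes. Then $S^bg$ is admissible of rate 0 by Appendix B.3. We replace $\mathcal P$ by $\mathcal P'$ and move $S^b$ to the left as before. Dominated convergence gives (6.3) for all $g$ of rate 1.

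*Negative pieces.* A negative region is the left–right reflection of a positive one, and reflection transposes the products. The transpose of (6.3), with fugacities renamed, is
$$S^a\,\mathcal W^a(z,x)f=\mathcal W^b(x,z^{-1})\,S^af$$
for $f$ of rate 1. If $f\leftrightarrow g$, the right side is $C\,\mathcal W^b(x^{-1},z)g$.

Thus every piece sends a pair $f\leftrightarrow g$ to a pair $\mathcal W^af\leftrightarrow\mathcal W^bg$. Starting from the last piece and moving left proves (6.1).

### 6.2 General interfaces

Take any good configuration and cut it at a global minimum $(i_*,j_*)$ of $r$. This point satisfies (6.2). The right half has linking numbers $\nu_i-j_*$ and $\delta_j-i_*$. The reflected left half has linking numbers $j_*-\nu_i$ and $i_*-\delta_j$, in reverse order. All are non-negative, so section 6.1 applies to both halves, and
$$\mathbb{II}^a_{\nu,\delta}(z,x)=\int d\mu^a\;\Psi^a_L(z^{-1},x)\,\Psi^a_R(z,x).$$
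Both factors have rate 1, which proves absolute convergence.

By (6.1),
$$\Psi^a_R(z,x)=S^b\Psi^b_R(x^{-1},z),\qquad S^a\Psi^a_L(z^{-1},x)=C\,\Psi^b_L(x^{-1},z^{-1})=\Psi^b_L(x,z).$$
Exchanging the two integrals gives
$$\mathbb{II}^a_{\nu,\delta}(z,x)=\int d\mu^b\;\Psi^b_L(x,z)\,\Psi^b_R(x^{-1},z)=\mathbb{II}^b_{\delta,\nu}(x^{-1},z)=\mathbb{II}^b_{\delta,\nu}(x,z).$$
This completes the proof of (2.9).

### 6.3 Circular quivers

Suppose $p,l\ge1$, $0\le\nu_i\le l$, $0\le\delta_j\le p$ and $r(p,l)=N_L$. Then the two ends can be joined. Every circular quiver with good nodes and at least one flavor arises this way: extend $r$ periodically to $\mathbb Z^2$ and cut at a minimum.

Let $\mathcal W(Y,X)$ be the kernel of the full product along $\mathcal P$. With a bifundamental fugacity $y$ and an extra topological fugacity $w$, the index is
$$\mathbb I^a_{\nu,\delta}(z,x;y,w)=\int d\mu(X)\,\mathcal W(X,yX)\,\chi(X,w).$$
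We show that
$$\mathbb I^a_{\nu,\delta}(z,x;y,w)=\mathbb I^b_{\delta,\nu}(x,z;w,y). \tag{6.4}$$

Write the density of $\mu$ as $|\rho|^2$, with $\rho$ analytic near the torus. In the counting of section 2.4, each $\theta$ contributes to the exponent of $\rho(Y)\mathcal W(Y,X)\bar\rho(X)$ the amount
$$\sum_i(u_i-u_{i-1})^2+\nu_1u_0+\sum_{0<i<p}(\nu_{i+1}-\nu_i)u_i+(l-\nu_p)u_p\ \ge\ \max_iu_i .$$
The inequality holds because the linear coefficients are non-negative integers with sum $l\ge1$. So the kernel decays exponentially in the fluxes, uniformly near the torus. Its Fourier matrix elements are absolutely summable, and $\mathcal W$ is trace class.

The index is therefore $\mathrm{Tr}\,\mathcal W\,T_yU_w$, where $T_yf(X)=f(X/y)$ and $U_wf(X)=\chi(X,w)f(X)$. From $\psi(yX;W)=\chi(W,y)\psi(X;W)$ and (4.3) we get $T_yS^b=S^bU_{1/y}$ and $U_wS^b=S^bT_w$.

Both ends of the path satisfy (6.2), so section 6.1 gives $\mathcal W^aS^b=S^b\mathcal W^b$ on the dense space $\mathcal V^b$. Conjugating the trace by the unitary $S^b$ and reversing the fluxes yields (6.4).

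### 6.4 Examples

The boundary conditions and interfaces of [1] have the following data. Exponents denote repeated entries, and the half-index of each quiver is normalized as in (2.8).

| Section of [1] | Configuration | $N_L$ | $\nu$ | $\delta$ |
|---|---|---|---|---|
| 6.1 | $U(N)\vert(M)$ | $N$ | $(M-N,-M)$ | none |
| 6.2 | $U(N)\vert(N-1)-\cdots-(1)$ | $N$ | $((-1)^N)$ | none |
| 6.3 | $U(N)\vert(M)-[2M]$ | $N$ | $(M-N,M)$ | $(1^{2M})$ |
| 6.4 | $U(N)\vert T[SU(M)]$ | $N$ | $(1-N,1^{M-1})$ | $((M-1)^M)$ |
| 7.1 | $U(N)\vert(N)^{k-1}\vert U(N)$ | $N$ | $(0^k)$ | none |
| 7.2 | $U(L)\vert(M)\vert U(N)$ | $L$ | $(M-L,N-M)$ | none |
| 7.3, 7.4 | $U(N)\vert\mathrm{SQED}_{N_f}\vert U(M)$ | $N$ | $(1-N,M-1+N_f)$ | $(1^{N_f})$ |
| 7.5 | $U(1)\vert\mathrm{SQED}_{N_f}\vert U(1)$ with $N$ and $M$ defect hypers | $1$ | $(N,N+N_f)$ | $(0^N,1^{N_f},2^M)$ |

The families 6.1 and 7.2 also have ugly members, with $\nu_1=\nu_2+1$. Equation (3.2) reduces each to a good member times the free twisted hypermultiplet $h_b(z_1/z_2)$, so these are settled too.

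For the good members of 7.2 with $L\le M$, (2.5) gives $M-L$ neutral factors depending on $z_1/z_2$. The single factor printed in [1] is the case $M=L+1$.

The identity (2.9) also covers configurations with Nahm poles in both frames. For example, $N_L=1$ and $\nu=\delta=(2)$ is a self-dual $U(1)|U(4)$ interface, so its half-index is symmetric in $a$ and $b$. This can be seen directly in two limits. At $a=0$ it counts the Casimirs of $U(1)\times U(3)$, giving $1/[(1-b)^2(1-b^2)(1-b^3)]$. At $b=0$ it counts free invariants of weights $a,a,a^2,a^3$, which gives the same function of $a$.

## A Residue sum

We derive (3.3). Describe a point $(s,m)$ with complex $s$ by $(\xi,\xi')=(sq^{m/2},sq^{-m/2})$. Reversing finite products shows that, for either sign of $m$,
$$h_a=b^{m/2}\varphi(\xi)\varphi(1/\xi'),\qquad v_a=b^{-m}\omega(\xi)\omega(1/\xi'),\qquad \omega(\xi)=(1-\xi)\frac{(a\xi)_\infty}{(b\xi)_\infty}. \tag{A.1}$$
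Both functions are symmetric under $\xi\leftrightarrow\xi'$.

Let $\langle\gamma,\gamma'\rangle$ be the point $(q^\gamma,q^{\gamma'})$, with integers $\gamma,\gamma'\ge0$. Inside the unit circle, $h_a$ has simple poles at $a^{1/2}\langle\gamma,\gamma'\rangle$ and simple zeros at $a^{1/2}b\langle\gamma,\gamma'\rangle$. The poles of $v_a$ are at $(b\langle\gamma,\gamma'\rangle)^{\pm1}$.

Shrink all contours with a common radius. Poles between two unintegrated variables are never crossed. Variables become fixed at poles $A_i=a^{1/2}Y_{\alpha_i}\langle\gamma_i,\gamma_i'\rangle$. A remaining variable $X$ could then meet a pole of $v_a(X/A_i)$ at $X=a^{1/2}bY_\alpha\langle g,g'\rangle$. This pole comes exactly from the $A_i$ with $\alpha_i=\alpha$, $\gamma_i\le g$ and $\gamma_i'\le g'$. All points of this rectangle have already been passed. There are two cases.

- If just one $A_i$ lies in the rectangle, the zero of $h_a(X/Y_\alpha)$ cancels the pole.
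- If two or more lie in it, exchange the $\gamma$'s of the first two and keep their $\gamma'$'s. By (A.1), only their mutual factor $v_a$ changes. It changes sign, because $b^{-j}\omega(q^j)$ is odd in $j\in\mathbb Z$. These terms cancel in pairs.

Hence only hypermultiplet poles contribute.

Write $|\xi|=q^g$ and $|\xi'|=q^{g'}$. Away from poles, (A.1) gives $|h_a|\le Cb^{(|g|+|g'|)/2}$ and $|v_a|\le Cb^{-|g|-|g'|}$. The residues of $h_a$ obey the same bound as $h_a$, and $|\chi|\le1$ for $n\ge0$. So for $N_f\ge2N-1$ every term is $O(b^{\sum_i(|g_i|+|g_i'|)/2})$. Along radii $\rho_0q^j$ with $\rho_0$ generic, the remaining integrals tend to zero and the residue sum converges absolutely. The exchange used above also removes all terms with two variables on the same flavor.

For a subset $I$, take first $\gamma=\gamma'=0$. Each residue equals $(b)_\infty/(a)_\infty$ and cancels a prefactor of $\mu_N$. The factors within $I$ cancel by
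$$v_a(X)\,h_a(a^{1/2}X)\,h_a(a^{-1/2}X)=1, \tag{A.2}$$
which follows from (2.1). This leaves the prefactor in (3.3).

By (A.1), turning on $\gamma$ multiplies the term by
$$(b^{N_f/2}\zeta)^{|\gamma|}\prod_{i\in I}\prod_{\alpha=1}^{N_f}\frac{(a\xi_i/\xi_\alpha)_{\gamma_i}}{(q\xi_i/\xi_\alpha)_{\gamma_i}}\prod_{i,j\in I}\frac{(q\xi_i/\xi_j)_{\gamma_i-\gamma_j}}{(a\xi_i/\xi_j)_{\gamma_i-\gamma_j}}.$$
Combining the factors within $I$ and reversing the finite products gives the summand of (3.4). By symmetry, $\gamma'$ contributes the same expression with $(\xi',\bar\zeta)$.

## B Analytic continuation

### B.1 Admissible functions

Fix $a$, choose $R$ large, and then choose $b$ small. On $R^{-2}<|s|<R^2$:

- $h_a$ is $(1-a^{1/2}s^\pm)^{-\delta_{m,0}}$ times a holomorphic function of modulus comparable to $b^{|m|/2}$;
- $v_a$ is $[(1-s^\pm)(1-as^\pm)]^{\delta_{m,0}}$ times a holomorphic function of modulus comparable to $b^{-|m|}$.

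Put $E(X)=\prod_{i\ne j,\ m_i=m_j}(1-as_i/s_j)$. A symmetric function $f$ is *admissible of rate* $\tau$ if $E(X)\prod_i\pi(s_i)\,f(X)$ extends holomorphically to $R^{-1}<|s_i|<R$ and obeys (2.10) there. Here $\pi$ is a polynomial with no zeros on $\mathbb T$. Its zeros lie on the rays through the D5 fugacities already used. Each operation below shrinks $R$ by a fixed factor, and only finitely many operations occur. The vacuum is admissible with $\pi=1$.

*The operator $D_k$.* In a remaining variable, the limit in (5.7) can have new poles at $a^{\pm1}x^{(k)}_j$. The zeros of $1/K(Y,x^{(k-1)})$ cancel all of them except simple poles at $xa^{\pm(k+1)/2}$. Adding $k$ zero fluxes raises $\|m\|$ by $k|m|$, while $1/K$ costs $b^{-(k-1)|m|/2}$. So $D_kf$ is admissible of rate $\tau+1$. The same is clear for $D_0$.

*The operator $B$.* Let $y_\alpha$ be the fugacities of $Y$. The measure contains the factor $E$, so the integrand of $Bf(Y)$ has no pole involving two integration variables. In each variable we may therefore write
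$$\oint_{|s_i|=1}=\oint_{|s_i|=\rho}+\sum_{\pi(s)=0,\ \rho<|s|<1}\operatorname{Res}_{s}+\sum_{\alpha:\ m_\alpha=m_i}\operatorname{Res}_{a^{1/2}y_\alpha}, \tag{B.1}$$
with $\rho$ slightly larger than $1/R$. The factors $1-s_i/s_j$ ensure that each pole $a^{1/2}y_\alpha$ is used at most once.

Every term continues meromorphically to $|y_\alpha|^{\pm1}<aR$. Its denominators are of three kinds:

1. factors $1-ay_\beta/y_\alpha$ with $m_\alpha=m_\beta$, each at most once, and only if the pole $a^{1/2}y_\beta$ is used;
2. factors $1-y_\alpha/y_\beta$;
3. polynomials in a single $y_\alpha$, with zeros on the rays of $\pi$.

The original integral is holomorphic near the unit torus. So the poles of the second kind cancel in the sum, as do those of the third kind lying on $\mathbb T$. After clearing denominators, the estimate (2.11) applies term by term. The maximum principle lets us divide out the spurious factors on a slightly smaller annulus. Thus $Bf$ is admissible, with the rate given by (2.11).

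### B.2 The Hanany–Witten move

For $k=0$, (5.9) is immediate from (2.3). Let $k\ge1$, and expand its left side by (B.1), with $(y_1,\dots,y_{k+1})\to x^{(k+1)}$ and the other entries of $Y$ generic.

Only terms containing all $k$ denominators $1-ay_{j+1}/y_j$ survive the limit. They use all the poles $a^{1/2}y_2,\dots,a^{1/2}y_{k+1}$, so $k$ integration variables are fixed at $x^{(k)}$. There are $(N+k)!/N!$ ways to choose them, which corrects the Weyl factor. The vanishing factors of $E$ supply the limit that defines $D_kf$.

The other factors among the fixed variables and $x^{(k+1)}$, including $(a)_\infty^k/(b)_\infty^k$, give
$$\mathrm{PE}'\big[\,2\eta[k][k+1]-\eta[2][k]^2\,\big]=c_k/c_{k+1},$$
since $[2][k]=[k+1]+[k-1]$. The factors $\chi$ of these variables give $\chi(x,Z)$. The factor $K(Y,x^{(k)})$ cancels the denominator of $D_{k+1}$. By (A.2), the $N$ remaining variables acquire the factor
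$$K(X,x^{(k+1)})\prod_{i,j}v_a(X_i/x^{(k)}_j)=\frac1{K(X,x^{(k-1)})}.$$

Their integrand is therefore that of the right side of (5.9). On the ray through $x$, its only possible pole inside the unit circle is $xa^{(k+1)/2}=a^{1/2}y_1$. This is the one pole on that ray still available in (B.1). Reading (B.1) backwards restores the unit circles and proves (5.9).

### B.3 Growth of the duality kernel

By B.1, $\psi_N$ is admissible with $\pi=1$. On the annulus it satisfies
$$|E(X)\,\psi_N(X;W)|\le C_\epsilon\,b^{(\|m\|-\epsilon|m|)/2}\,a^{(\|n\|-\epsilon|n|)/2}\max_{\sigma\in S_N}\prod_i|s_{\sigma(i)}|^{n_i}. \tag{B.2}$$

We prove this by induction. Order $n_1\ge\dots\ge n_N$ and expand $\psi_N=B_{N,N-1}(W_N)\psi_{N-1}$ by (B.1). The bound on the integrand depends on the integration variables $s'$ through
$$\max_\sigma\prod_{i<N}|s'_{\sigma(i)}|^{n_i-n_N},$$
which increases with each $|s'_i|$. In every term, the $s'_i$ either equal $a^{1/2}s_\alpha$ for distinct $\alpha$, or have modulus $\rho<a^{1/2}\min_\alpha|s_\alpha|$. This produces the factor $a^{\sum_i(n_i-n_N)/2}$, which completes $a^{\|n\|/2}$. The prefactor $\chi(X,W_N)$ restores the exponents $n_i$. Removing the spurious denominators by the maximum principle on small polydiscs costs only $C_\epsilon a^{-\epsilon|n|}$. This proves (B.2).

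It follows that $S^bg$ is admissible of rate 0 when $g$ is supported on finitely many fluxes. If $g$ has rate $k+1$, then (B.2) makes the integral for $E\cdot S^bg$ converge uniformly on $|s_i|^{\pm1}<a^{-k/2}$. For $k\geq1$ this region contains $x^{(k)}$, so $D_k$ commutes with the integral, as used in (5.10).
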